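\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.} }

\newcommand{\on}{\operatorname}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\ShvCat}{\mathsf{ShvCat}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Mod}{\text{-}\mathsf{mod}}
\newcommand{\LocSys}{\on{LocSys}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\colim}{\on{colim}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
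\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sfC}{\mathsf C}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}

\title{On the range of 1-affineness in local geometric Langlands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the affine algebraic groups $G$ for which the moduli space of de Rham $G$-local systems on the formal punctured disc is 1-affine: they are the groups with nilpotent identity component. In particular, the two standard notions of spectral decomposition differ for every non-abelian connected reductive group, contrary to conjectures of Gaitsgory and Raskin.

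We also determine when one notion embeds into the other. This happens exactly when the identity component is the product of a reductive group and a unipotent group. The same condition characterizes compact generation of quasi-coherent sheaves, which answers a question of Raskin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spectral decompositions}

Fix a field $k$ of characteristic zero and put $K=k((t))$, $O=k[[t]]$. For an affine algebraic group $G$ over $k$, the moduli space of de Rham local systems on the punctured disc is the prestack quotient by the gauge action:
\[
\LocSys_G=\fg((t))dt/G(K).
\]
The local geometric Langlands program \cite{FG} seeks to decompose categorical representations of a loop group over such a space.

A category over a prestack $\cX$ can mean either a module category for $\QCoh(\cX)$, or a sheaf of categories on $\cX$. The two are related by an adjunction:
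\[
\Loc:\QCoh(\cX)\Mod\rightleftarrows\ShvCat_{/\cX}:\Gamma.
\]
Following Gaitsgory \cite{G}, one calls $\cX$ \emph{1-affine} when this adjunction is an equivalence.

\subsection{History}

Gaitsgory conjectured that $\LocSys_G$ is 1-affine for reductive $G$. This was stated as the main theorem of Raskin's paper \cite{R1}. That paper also conjectures 1-affineness for all affine algebraic groups, and checks it for $\bG_m$ and for unipotent groups. It proves that $\QCoh(\LocSys_G)$ is compactly generated for reductive $G$ and asks about other groups, singling out $\bG_m\ltimes\bG_a$.

The revised version \cite{R2} retains only half of the main theorem, the full faithfulness of $\Loc$ for reductive $G$. Accordingly, 1-affineness appears as a conjecture in Dhillon's survey \cite[\S 6.2]{D}.

\subsection{Main results}

We settle each half of 1-affineness for every group. Write $G^\circ$ for the identity component of $G$.

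\begin{mainthm}
Let $G$ be an affine algebraic group over $k$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\LocSys_G$ is 1-affine;
\item $\Gamma$ is fully faithful for $\LocSys_G$;
\item $G^\circ$ is nilpotent.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\Loc$ is fully faithful for $\LocSys_G$;
\item $\QCoh(\LocSys_G)$ is compactly generated;
\item $\QCoh(\LocSys_G)$ is dualizable;
\item $G^\circ$ is the direct product of a reductive group and a unipotent group.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Thus the main theorem of \cite{R1} is false for every non-abelian connected reductive group. For such a group, module categories form a proper full subcategory of sheaves of categories, and $\Gamma$ is not conservative. For $\bG_m\ltimes\bG_a$, and for every proper parabolic subgroup of a connected reductive group, neither functor is fully faithful.

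The new content lies in the two negative statements, Theorems \ref{t:tensor} and \ref{t:dual}. Their proofs use no result of \cite{R1,R2}. The positive statements are easy extensions of Raskin's results. We do not describe the essential image of $\Loc$.

\subsection{A heuristic}

Let $\chi$ be a cocharacter with a weight $a\neq0$ on $\fg$, and consider the connections $d+\lambda\chi\frac{dt}{t}$. When $a\lambda$ is a positive integer $n$, the adjoint connection acquires a cohomology class involving $t^{-n}$. Each fiber has finite-dimensional cohomology. In the family, however, these classes form a copy of $\bA^\infty=\colim\bA^N$ whose coordinates sit over different points of the base.

Gaitsgory showed that $\bA^\infty$ is not 1-affine \cite{G}, and we will see that spreading out its coordinates does not help. Our use of a derived self-intersection is modeled on his argument. Rank one families with integral resonances appear in \cite[\S 2]{R1} as examples of non-Fredholm connections.

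The counterexample has regular singularities, and it needs the eigenvalues of the residue to vary. So it does not concern the stack of local systems with restricted variation studied by Bogdanova \cite{B}.

\subsection{Structure of this paper}

We collect formal preliminaries in \S\ref{s:gen}. In \S\ref{s:tensor} we show that a base change formula fails, and we point out a faulty step in \cite{R1}. In \S\ref{s:dual} we prove non-dualizability. These two sections are independent. In \S\ref{s:end} we treat the positive cases and assemble the Main Theorem.

\subsection{Some conventions}

DG categories are presentable, and functors between them preserve colimits. Gradings are cohomological.

Prestacks and fiber products are derived, as in \cite{G}. A classical indscheme, such as $G(K)$, is regarded as the colimit of its classical closed subschemes in prestacks. This respects products over $k$, so the quotient defining $\LocSys_G$ may be formed in either classical or derived prestacks.

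We identify $Y\in\fg((t))$ with the connection $d+Y\frac{dt}{t}$. The gauge action becomes:
\[
g\cdot Y=\Ad_gY-t(\partial_tg)g^{-1}.
\]
A cocharacter and its derivative are denoted by the same letter. Throughout, $\cX=\LocSys_G$ and $\cA=\QCoh(\cX)$.

\section{Generalities}\label{s:gen}

\subsection{Quoted results}\label{ss:quote}

We use the following facts from \cite[\S\S1--3]{G}.

Sheaves of categories and their sections are insensitive to fppf sheafification. Their direct images satisfy base change. Quasi-compact quasi-separated derived schemes are 1-affine, as are quotients of finite type affine schemes by affine algebraic groups. A product of two 1-affine prestacks is 1-affine.

We also need two facts about the formal completion $\widehat S$ of a derived affine scheme $S$ along the zero set of finitely many functions \cite[\S\S6--7]{GR}.
\begin{itemize}
\item[(F1)] Restriction identifies the objects of $\QCoh(S)$ supported on this set with $\QCoh(\widehat S)$.
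\item[(F2)] If $S$ is classical and Noetherian, then $\widehat S$ is the colimit of the classical infinitesimal neighborhoods.
\end{itemize}

Finally, $\Gr_G=G(K)/G(O)$ is, after sheafification, an indscheme of ind-finite type. It is ind-projective for reductive $G$. See \cite[\S1]{Z}.

\subsection{Left adjoints}

Call a morphism $f:\cY'\to\cY$ \emph{ind-perfect} if its base change to any affine $S$ is, up to sheafification, a sequential colimit of schemes $F_N$ of the following kind: $F_N$ is the derived zero locus of a section of a vector bundle on $S\times P_N$, with $P_N$ projective over $k$. The next lemma is a form of the $?$-pushforward of \cite[\S5]{R1}.

\begin{lem}\label{l:adj}
Let $f$ be ind-perfect and let $\sfC\in\ShvCat_{/\cY}$. Then $f^*:\Gamma(\cY,\sfC)\to\Gamma(\cY',\sfC)$ has a left adjoint $f_?$. It commutes with base change and with morphisms $\sfC\to\sfC'$.
\end{lem}

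\begin{proof}
Direct image along $\pi_N:F_N\to S$ preserves perfect complexes. So $\pi_N^*$ has a left adjoint $\pi_{N,?}$, given on perfect complexes by $E\mapsto(\pi_{N,*}E^\vee)^\vee$. This adjunction is $\QCoh(S)$-linear and compatible with base change. Tensor it with $\Gamma(S,\sfC)$.

On $\lim_N\Gamma(F_N,\sfC)$, the required left adjoint is $c\mapsto\colim_N\pi_{N,?}(c|_{F_N})$. It has both compatibilities, so we may pass to the limit over $S$.
\end{proof}

\subsection{Dualizability}

\begin{lem}\label{l:ffdual}
If $\Loc$ is fully faithful for $\cX$, then $\cA$ is dualizable.
\end{lem}

\begin{proof}
Write $\cX$ as a colimit of affine schemes $S_i$ and put $\mathcal E=\colim\QCoh(S_i)^\vee$. For any DG category $\cD$ we have:
\[
\Gamma(\cX,\Loc(\cA\otimes\cD))=\lim\,(\QCoh(S_i)\otimes\cD)=\on{Fun}(\mathcal E,\cD).
\]
So $\cA=\on{Fun}(\mathcal E,\Vect)$, and the unit map for $\cA\otimes\cD$ is the canonical functor $\on{Fun}(\mathcal E,\Vect)\otimes\cD\to\on{Fun}(\mathcal E,\cD)$. If it is an equivalence for all $\cD$, then $\mathcal E$ and $\cA$ are dual.
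\end{proof}

We will detect non-dualizability by means of compact morphisms, an idea used systematically in \cite{E}.

\begin{lem}\label{l:compact}
Let $\cC$ be a dualizable DG category, $\Psi:\cC\to\Vect$ a functor, $Q\in\cC$, and $v\in H^0\Psi(Q)$. There is a morphism $\phi:P\to Q$ such that:
\begin{enumerate}
\item $v$ lies in the image of $H^0\Psi(P)$;
\item for every morphism $Q\to\bigoplus_n\cF_n$, with components $\psi_n$, we have $\psi_n\phi=0$ for almost all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Proposition D.7.3.1]{L}, there are a compactly generated category $\cD$ and functors $i:\cC\to\cD$, $r:\cD\to\cC$ with $ri\simeq\on{id}$. Write $iQ$ as a filtered colimit of compact objects $P_\alpha$. Then $Q=\colim rP_\alpha$, so (1) holds for some $P=rP_\alpha$. Any map $P_\alpha\to\bigoplus i\cF_n$ factors through a finite sum. Applying $r$ gives (2).
\end{proof}

\subsection{Finite covers}

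\begin{lem}\label{l:cover}
Let $p:\cX'\to\cX$ be finite \'etale and surjective, up to sheafification. Full faithfulness of $\Loc$, full faithfulness of $\Gamma$, and compact generation of $\QCoh$ each hold for $\cX$ if and only if they hold for $\cX'$. If $\QCoh(\cX)$ is dualizable, so is $\QCoh(\cX')$.
\end{lem}

\begin{proof}
Put $\mathcal R=p_*\cO$. Then $\QCoh(\cX')=\mathcal R\Mod(\cA)$, and modules over an algebra in a dualizable category form a dualizable category. The functors $p^*$ and $p_*$ are conservative and each is left adjoint to the other. This gives the claim on compact generation.

Base change of an $\cA$-module category $\cM$ to $\cX'$ is $\mathcal R\Mod(\cM)$. This operation preserves limits, so it commutes with $\Gamma$ as well as with $\Loc$. It is conservative: the trace splits $\cO\to\mathcal R$, so $\cM$ is the totalization of $\mathcal R^{\otimes\bullet+1}\Mod(\cM)$. The same holds for sheaves of categories. Restriction of scalars and direct image along $p$ are also conservative and commute with $\Loc$ and $\Gamma$. Hence the unit, or the counit, is invertible for $\cX$ exactly when it is invertible for $\cX'$.
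\end{proof}

\section{Resonance and base change}\label{s:tensor}

\subsection{}

Let $\chi:\bG_m\to G$ be a cocharacter acting nontrivially on $\fg$. Define $\sigma:\bA^1\to\cX$ by $\lambda\mapsto d+\lambda\chi\frac{dt}{t}$. This section proves the following result.

\begin{thm}\label{t:tensor}
The canonical functor
\begin{equation}\label{eq:mu}
\QCoh(\bA^1)\underset{\cA}{\otimes}\QCoh(\bA^1)\longrightarrow\QCoh(\bA^1\underset{\cX}{\times}\bA^1)
\end{equation}
is not an equivalence. Consequently, $\Gamma$ is not fully faithful for $\cX$.
\end{thm}

The second assertion follows from the first. Indeed, by base change, \eqref{eq:mu} is the value at $\sigma$ of the counit $\Loc\Gamma(\sfC)\to\sfC$ for $\sfC=\sigma_*\QCoh_{/\bA^1}$.

We first study a model, and then locate it inside $\bA^1\times_\cX\bA^1$.

\subsection{The model}

Let $A=\prod_{n\geq1}k$, with standard idempotents $e_n$, and let $S=\Spec A$. Let $\bV$ be the classical indscheme over $S$ given on $A$-algebras by:
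\[
\bV(R)=\bigoplus_{n\geq1}e_nR.
\]
Let $W=S\times_\bV S$ be the derived self-intersection of its zero section.

Write $\Lambda=k\otimes_{k[x]}k$, an exterior algebra on one generator of degree $-1$, and $A_{>N}=\prod_{n>N}k$. Then:
\[
\bV=\colim_N\Spec(k[x]^N\times A_{>N}),\qquad W=\colim_N\Spec(\Lambda^N\times A_{>N}).
\]
The transition maps for $W$ come from the augmentation $\Lambda\to k$. So an object of $\QCoh(W)$ consists of an $A$-module $M$, a sequence $m=(m_n)$ of $\Lambda$-modules, and isomorphisms $e_nM\simeq k\otimes_\Lambda m_n$.

Equivalently, it is a triple $(M,m,\alpha)$, where
\[
\alpha:M\longrightarrow\prod_n(k\otimes_\Lambda m_n)
\]
is $A$-linear and every $e_n\alpha$ is invertible. Colimits are computed on $M$ and on each $m_n$ separately.

\begin{prop}\label{p:model}
Let $\cC=\colim\cC_i$ be a colimit of DG categories and let $\rho:\cC\to\QCoh(W)$ be a functor. Suppose that each $\cC_i\to\QCoh(W)$ takes values in the essential image of the pullback $\QCoh(S)\to\QCoh(W)$. Then $\rho$ is not essentially surjective.
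\end{prop}

\begin{proof}
We factor $\rho$ through a category in which the product and the tensor product are interchanged.

\step{1} Let $\cM$ be the category of triples $(M,m,\alpha')$, with $M$ and $m$ as above and
\[
\alpha':M\longrightarrow k\otimes_\Lambda\prod_nm_n
\]
an $A$-linear map such that every $e_n\alpha'$ is invertible. This category is presentable, and its colimits are again computed on $M$ and the $m_n$. Composition with the natural map
\[
\gamma_m:k\otimes_\Lambda\prod_nm_n\longrightarrow\prod_n(k\otimes_\Lambda m_n)
\]
defines a conservative, colimit-preserving functor $\Phi:\cM\to\QCoh(W)$.

\step{2} Let $\mathcal N\subset\QCoh(W)$ be the full subcategory where each $m_n$ has the form $\Lambda\otimes V_n$, with $V_n\in\Vect$. It contains all pullbacks from $S$. Since $\Lambda$ is finite-dimensional, $\gamma_m$ is invertible for such $m$. Therefore $\Phi^{-1}(\mathcal N)\to\mathcal N$ is an equivalence.

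The cocone $(\cC_i\to\QCoh(W))$ takes values in $\mathcal N$, so it lifts to a cocone $(\cC_i\to\cM)$. The lifted functors preserve colimits, because $\Phi$ is conservative and preserves colimits. Colimits of DG categories are computed in presentable categories. Hence $\rho$ factors through $\Phi$.

\step{3} It remains to see that $\Phi$ is not essentially surjective. Take $m_n=k[-2n]$, $M=\prod_n(k\otimes_\Lambda m_n)$ and $\alpha=\on{id}$. If this object came from $\cM$, then $\gamma_m$ would have a section.

We have $k\otimes_\Lambda k=\bigoplus_{j\geq0}k[2j]$, so $H^0(k\otimes_\Lambda m_n)=k$. Also $\bigoplus m_n\simeq\prod m_n$, since the $m_n$ lie in distinct degrees. Thus $H^0(\gamma_m)$ is the inclusion $\bigoplus_nk\to\prod_nk$, which is not surjective.
\end{proof}

\subsection{Automorphisms of the family}

Choose a nonzero weight $a$ of $\chi$ on $\fg$. Map $S$ to $\bA^1$ by $\lambda=(n/a)_{n\geq1}\in A$, and put $Y=\lambda\chi\in\fg\otimes A$. Using the diagonal map $S\to\bA^1\to\bA^2$, set:
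\[
Z=(\bA^1\underset{\cX}{\times}\bA^1)\underset{\bA^2}{\times}S.
\]
This is the derived zero locus of the map $S\times G(K)\to\fg((t))$ given by $g\mapsto g\cdot Y-Y$.

\begin{prop}\label{p:retract}
There is a map $W\to Z$ over $S$ for which $\QCoh(Z)\to\QCoh(W)$ is essentially surjective.
\end{prop}

\begin{proof}
We complete $Z$, linearize its equation, and split off $W$.

\step{1} Let $\cK_1=\ker(G(O)\to G)$, let $H$ be the formal completion of $G(K)$ along $\cK_1$, and put $\widehat Z=Z\times_{G(K)}H$.

Write $G(K)=\colim G_N$, where $G_N$ is the preimage of a closed finite type subscheme of $\Gr_G$ containing the base point. Then $G_N$ is affine, it is flat over the finite type scheme $G_N/\cK_1$, and $\cK_1$ is the fiber over a closed point. This has two consequences.

First, over any affine scheme mapping to $Z$, the prestack $\widehat Z$ is the completion along the zero set of finitely many functions. Pullback preserves the support condition in (F1). Passing to the limit shows that $\QCoh(Z)\to\QCoh(\widehat Z)$ is essentially surjective.

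Second, by (F2) and flat base change, $H$ is a classical indscheme. Its points over a classical ring $R$ are the $g\in G(R((t)))$ that lie in $\cK_1$ modulo a finitely generated nilpotent ideal of $R$.

\step{2} Let $\fh$ be the classical indscheme of series $X=\sum X_jt^j\in\fg\otimes R((t))$ such that $X_j$ has nilpotent coordinates for $j\leq0$. Embed $G$ in a general linear group. Monomials in the entries of such an $X$ tend to zero $t$-adically as their degree grows. The same is true for the entries of $g-1$ with $g\in H(R)$. So formal power series can be evaluated on these entries, and the formal exponential and logarithm of $G$ give an isomorphism $\fh\simeq H$.

Put $\theta X=t\partial_tX+[Y,X]$ and $\varphi(z)=(1-e^z)/z$. The usual formula for the derivative of the exponential gives:
\[
e^X\cdot Y-Y=\varphi(\on{ad}X)(\theta X).
\]
The power series $\varphi$ is invertible. So $(X,Y')\mapsto(X,\varphi(\on{ad}X)Y')$ is an automorphism of the classical indscheme $S\times\fh\times\fg((t))$. It fixes the zero section and carries the graph of $\theta$ to the graph of $X\mapsto e^X\cdot Y-Y$. Therefore $\widehat Z$ is isomorphic over $S$ to the derived fiber product of:
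\begin{equation}\label{eq:cospan}
S\times\fh\xrightarrow{\ \theta\ }S\times\fg((t))\xleftarrow{\ 0\ }S.
\end{equation}

\step{3} Choose $E\in\fg$ of weight $a$. Choose a linear form $E^*$ with $E^*(E)=1$ that vanishes on the other weight spaces. Define maps over $S$:
\begin{align*}
\iota&:\bV\to S\times\fg((t)),&(x_n)&\mapsto\sum_nx_nEt^{-n},\\
\on{pr}&:S\times\fg((t))\to\bV,&\sum_jY_jt^j&\mapsto\big(e_nE^*(Y_{-n})\big)_{n\geq1}.
\end{align*}
The second map is defined because a Laurent series has a finite polar part. We have $\on{pr}\circ\iota=\on{id}$. We also have $\on{pr}\circ\theta=0$, since the $n$th coordinate of $\on{pr}(\theta X)$ is $e_n(a\lambda-n)E^*(X_{-n})$ and $e_n(a\lambda-n)=0$.

Together with the zero section and the projection of $S\times\fh$, these maps exhibit $S\to\bV\leftarrow S$ as a retract of \eqref{eq:cospan}. Taking derived fiber products, $W$ is a retract of $\widehat Z$ over $S$. So $\QCoh(\widehat Z)\to\QCoh(W)$ is essentially surjective, and Step 1 completes the proof.
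\end{proof}

\subsection{Proof of Theorem \ref{t:tensor}}

Suppose that \eqref{eq:mu} is an equivalence. Since $S\to\bA^2$ is affine, we have:
\[
\QCoh(Z)=\QCoh(\bA^1\underset{\cX}{\times}\bA^1)\underset{\QCoh(\bA^2)}{\otimes}\QCoh(S).
\]
Compute the source of \eqref{eq:mu} by the bar construction. This presents $\QCoh(Z)$ as the geometric realization of a simplicial DG category with terms $\QCoh(S)\otimes\cA^{\otimes j}$.

The term with $j=0$ maps to $\QCoh(Z)$ by pullback along $Z\to S$. Every other term maps through this one. So Proposition \ref{p:model} applies to $\QCoh(Z)\to\QCoh(W)$, contradicting Proposition \ref{p:retract}. \qed

\subsection{Complements}

\begin{rem}
The proof applies to any subprestack of $\cX$ through which $\sigma$ factors, because the self-intersection is unchanged. In particular, restricting to regular singularities does not restore 1-affineness.

Let $\widehat{G(O)}$ be the completion of $G(K)$ along $G(O)$. Since it contains $H$, the proof also applies to $\fg((t))dt/\widehat{G(O)}$. So the intermediate claim of \cite[\S5]{R1} that this quotient is 1-affine fails as well.
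\end{rem}

\begin{rem}
Here is a step of \cite{R1} that is incorrect. In \S6 of that paper, effectiveness of a monad is claimed to survive a relative tensor product. This requires the relevant nullhomotopies to be linear over the base category, and they need not be.

For example, let $i:\{0\}\to\bA^1$. The monad $i^!i_*$ on $\Vect$ has a split unit, so it is effective. Tensoring over $\QCoh(\bA^1)$ with $\Vect$ gives the monad $\on{Hom}_k(\Lambda,-)$ on $\Lambda\Mod$. If that monad were effective, $k$ would be a perfect $\Lambda$-module, which it is not.
\end{rem}

\section{Resonance and dualizability}\label{s:dual}

\subsection{}

In this section $G=L\ltimes U$, with $L$ split connected reductive and $U$ unipotent.

\begin{thm}\label{t:dual}
If $L$ acts nontrivially on $U$, then $\QCoh(\cX)$ is not dualizable.
\end{thm}

We will construct a locally finite family of loci, indexed by the order of a resonance, all of which contain specializations of one generic local system. This will contradict Lemma \ref{l:compact}.

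\subsection{Notation}

Fix a split maximal torus and a Borel subgroup $T\subset B\subset L$. The action of $L$ on $\fu/[\fu,\fu]$ is nontrivial. Otherwise it would be trivial on the graded pieces of the lower central series, and hence on $\fu$. Let $V$ be a nontrivial irreducible quotient of $\fu/[\fu,\fu]$.

Choose a strictly dominant cocharacter $\chi$ whose least weight $-a$ on $V$ is negative. This is possible because the weights of $V$ are Weyl invariant and not all zero. The corresponding weight space is the lowest weight line. Let $w\in\fu$ be a $T$-weight vector mapping to a generator of this line. Let $e\in\fb$ be a regular nilpotent element of $\fl$; if $L=T$, then $e=0$.

For $Y\in\fg((t))$, write $Y_L$ for its component in $\fl((t))$, and $Y_V$ for the image in $V((t))$ of its component in $\fu((t))$. Consider:
\[
f:\cX^+=\big(\fl[[t]]\times\fu((t))\big)\big/\big(L(O)\ltimes U(K)\big)\longrightarrow\cX.
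\]
Its fiber over a point $Y:S\to\fg((t))$, with $S$ now any affine scheme, is the derived locus in $S\times\Gr_L$ defined by:
\[
g^{-1}\cdot Y_L\equiv0\pmod{\fl[[t]]}.
\]
Write $\Gr_L$ as a colimit of projective schemes $\Gr_N$. On $S\times\Gr_N$, the left side is a section of a vector bundle with fiber $t^{-r_N}\fl[[t]]/\fl[[t]]$, for some increasing sequence $r_N$. Thus $f$ is ind-perfect.

Put $Q=f_?\cO_{\cX^+}$, and let $v\in H^0(\cX^+,f^*Q)$ be the section given by the unit of the adjunction.

\subsection{A locally finite family}

For $n\geq1$, let $c_{n,1},\dots,c_{n,d}$ be the coefficients of the polynomial:
\[
\det(z-Y_L(0)\mid V)-\det(z+n\chi\mid V).
\]
They are functions on $\cX^+$. Let $D_n$ be their common zero set.

Let $Y$ be a point of $\cX^+$ over a classical ring $R$ on which all $c_{n,i}$ vanish. Consider the operator $\theta=t\partial_t+Y_L$ on:
\[
V\otimes\big(R((t))/t^{1-na}R[[t]]\big).
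\]
On the graded piece of degree $j$ it acts by $j+Y_L(0)$, which has the same characteristic polynomial as $j-n\chi$. This operator is invertible for $j<-na$. For $j=-na$, zero is a simple root of its characteristic polynomial. Hence the cokernel of $\theta$ equals the cokernel of $-na+Y_L(0)$ on $V\otimes R$, and it is a line bundle.

The class of $Y_V$ is a section $\xi_n$ of this line bundle. The construction commutes with base change and is $L(O)$-equivariant. The group $U(K)$ changes $Y_V$ only by elements of the image of $\theta$. So the nonvanishing of $\xi_n$ defines an open subset $D_n^\circ\subset D_n$. It has two properties.

\begin{itemize}
\item[(i)] An affine scheme mapping to $\cX^+$ meets only finitely many $D_n^\circ$. Indeed, on it $Y_V$ has a pole of order at most some $r$, and $\xi_n=0$ once $na>r$.
\item[(ii)] The point $t^{n\chi}\cdot(e+w)=-n\chi+\Ad_{t^{n\chi}}e+t^{-na}w$ lies in $D_n^\circ$. Indeed, here $Y_L(0)=-n\chi$, and $\xi_n$ is the class of a lowest weight vector.
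\end{itemize}

On each affine test scheme, $D_n\setminus D_n^\circ$ is cut out by finitely many equations. Let $j_n$ be the inclusion of its open complement in $\cX^+$. This map is quasi-compact, so $j_{n,*}$ commutes with base change. For $q\geq1$, define:
\[
\cG_{n,q}=j_{n,*}j_n^*\bigotimes_{i=1}^d\on{Cone}\big(\cO\xrightarrow{c_{n,i}^q}\cO\big).
\]
Let $u_{n,q}:\cO\to\cG_{n,q}$ be the canonical map.

\begin{lem}\label{l:sum}
For any sequence $(q_n)$, there is a map $Q\to\bigoplus_nf_?\cG_{n,q_n}$ with components $f_?(u_{n,q_n})$.
\end{lem}

\begin{proof}
The sheaf $\cG_{n,q}$ vanishes on any affine scheme that misses $D_n^\circ$. By (i), the direct sum of the $\cG_{n,q_n}$ is finite on each affine test scheme. Its global sections are therefore the product of the global sections of the summands. So the $u_{n,q_n}$ define a map $\cO\to\bigoplus\cG_{n,q_n}$, to which we apply $f_?$.
\end{proof}

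\subsection{Fibers near a regular nilpotent}

Let $(R,\fm)$ be the local ring of the affine space $\fb\oplus\fu$ at $e+w$. Its tautological element $Y\in\fg\otimes R$, viewed as a constant series, defines $x:\Spec R\to\cX$.

Since $\chi$ is dominant, $t^{n\chi}\cdot Y$ defines a lift $x_n:\Spec R\to\cX^+$ of $x$. Put $v_n=x_n^*v\in H^0(x^*Q)$.

\begin{prop}\label{p:detect}
For all $n,l\geq1$, there are an integer $q$ and an $R$-linear map $h:x^*f_?\cG_{n,q}\to R/\fm^l$ such that $h\circ x^*f_?(u_{n,q})$ sends $v_n$ to $1$.
\end{prop}

\begin{proof}
Let $F=\colim F_N$ be the fiber of $f$ over $\Spec R/\fm^l$, with $F_N\subset\Spec R/\fm^l\times\Gr_N$ as above. The lift $x_n$ gives the section of $F$ with constant value $t^{-n\chi}\in\Gr_L$.

\step{1} We first show that stable lattices are graded. Let $R'$ be a classical $R/\fm^l$-algebra, and let $g\in L(R'((t)))$ satisfy $g^{-1}\cdot Y_L\in\fl\otimes R'[[t]]$. For a representation $E$ of $L$, the lattice $M=g(E\otimes R'[[t]])$ is stable under $\theta=t\partial_t+Y_L$.

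Since $Y_L\equiv e$ modulo $\fm$, we have $Y_L^s=0$ on $E\otimes R'$ for $s=l\dim E$. Thus $(\theta-j)^s$ kills $t^jE\otimes R'$. On any quotient $E\otimes(t^{-r}R'[[t]]/t^rR'[[t]])$, the projectors onto the graded pieces are therefore polynomials in $\theta$ with rational coefficients. It follows that:
\[
M=\prod_jt^jM_j
\]
for an increasing filtration of $E\otimes R'$ by $Y_L$-stable submodules $M_j$.

\step{2} Next, we show that $t^{-n\chi}$ is an isolated point of each $F_N$ containing it. Apply Step 1 to a faithful representation. It shows that every geometric point of $F$ is fixed by loop rotation. The fixed points of loop rotation in $\Gr_L$ form the disjoint union of the closed orbits $L\cdot t^\mu$ \cite[\S2]{Z}, and only finitely many of these meet $\Gr_N$.

A point $\ell t^{-n\chi}$ with $\ell\in L$ lies in $F$ if and only if $\Ad_{\ell^{-1}}e\in\fb$. As $e$ is regular, this forces $\ell\in B$. Since $B$ fixes $t^{-n\chi}$, the claim follows.

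So $F$ has an open and closed part $F^\circ=\colim\Spec C_N$ supported at this point. Each $H^0(C_N)$ is a finite local $k$-algebra, and each $H^i(C_N)$ is finite-dimensional. By the Mittag-Leffler condition:
\begin{equation}\label{eq:ML}
H^0(F^\circ,\cO)=\lim_NH^0(C_N).
\end{equation}

\step{3} We show that the functions $c_{n,i}$ are nilpotent in \eqref{eq:ML}. Apply Step 1 with $R'=H^0(C_N)$ and $E=V$, to a lift $g$ of the tautological point of $\Gr_L$.

The residue of $g^{-1}\cdot Y_L$ on $V\otimes R'$ is identified with the action of $\theta$ on:
\[
M/tM=\bigoplus_jM_j/M_{j-1}.
\]
The summands are free, since $M/tM$ is free and $R'$ is local. Their ranks may be computed at the closed point, where $g=t^{-n\chi}$. On the $j$th summand, $\theta$ acts as $j+Y_L$. So in a suitable basis the residue is $-n\chi+Y'$, where $[Y',\chi]=0$ and $(Y')^s=0$.

These two equations define a finite type $k$-scheme of matrices that does not depend on $N$. At each of its geometric points, $-n\chi+Y'$ has the characteristic polynomial of $-n\chi$. By the Nullstellensatz, there is a $q$ independent of $N$ with $c_{n,i}^q=0$ in $H^0(C_N)$ for all $i$. Hence $c_{n,i}^q=0$ in \eqref{eq:ML}.

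\step{4} By (ii), the map $F^\circ\to\cX^+$ factors through the open embedding $j_n$. By Step 3, the restriction of $\cG_{n,q}$ to $F^\circ$ is then a tensor product of cones of zero maps. So $u_{n,q}$ has a retraction on $F^\circ$.

Extend this retraction by zero to a map $\cG_{n,q}|_F\to\cO_F$. Its composite with $u_{n,q}$ is the idempotent $\varepsilon$ of $F^\circ$. By adjunction and base change it defines $h$. The image of $v_n$ is the value of $\varepsilon$ on the section $x_n$, which is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:dual}}

Suppose that $\QCoh(\cX)$ is dualizable.

\step{1} Let $\fc=\fg^T$. Let $\eta$ be the generic point of this affine space, mapped to $\cX^+$ as a constant series. Apply Lemma \ref{l:compact} to $Q$, the functor $\eta^*f^*$, and the class $\eta^*v$. We obtain $\phi:P\to Q$ such that the value of $v$ at $\eta$ lies in the image of $H^0(\eta^*f^*P)$.

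This property of a field-valued point of $\cX^+$ depends only on its isomorphism class. It is also unaffected by extending the field.

\step{2} We claim that the generic point of each $x_n$ has the same property. The map
\[
(B\ltimes U)\times\fc\to\fb\oplus\fu,\qquad(b,Y')\mapsto\Ad_bY'
\]
is dominant. Indeed, its differential at $(1,Y')$ is surjective for a general $Y'\in\on{Lie}T$. Over the function field of the source we have $Y=\Ad_bY'$, and therefore:
\[
t^{n\chi}\cdot Y=(t^{n\chi}bt^{-n\chi})\cdot(Y'-n\chi).
\]
The element $t^{n\chi}bt^{-n\chi}$ lies in $L(O)\ltimes U(K)$, and $Y'-n\chi$ lies over the generic point of $\fc$. This proves the claim.

Clearing denominators, we find $0\neq r_n\in R$ and $p_n\in H^0(x^*P)$ with $\phi(p_n)=r_nv_n$.

\step{3} By Krull's intersection theorem, we can choose $l_n$ with $r_n\notin\fm^{l_n}$. Let $q_n$ and $h_n$ be given by Proposition \ref{p:detect} for the pair $(n,l_n)$. Put $\psi_n=f_?(u_{n,q_n})$. Then:
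\[
h_n\big(\psi_n\phi(p_n)\big)=r_n\neq0\quad\text{in }R/\fm^{l_n}.
\]
So $\psi_n\phi\neq0$ for every $n$. But by Lemma \ref{l:sum}, the $\psi_n$ are the components of a map from $Q$ to a direct sum. This contradicts the choice of $\phi$. \qed

\section{Conclusion of the proof of the main theorem}\label{s:end}

\subsection{Reduction to split connected groups}

Choose a finite extension $k'/k$ over which $G^\circ$ has a split maximal torus and every component of $G$ has a rational point. The map $\LocSys_{G_{k'}}=\cX\times\Spec k'\to\cX$ is finite \'etale and surjective.

Over $k'$, the sheafification of $G(K)/G^\circ(K)$ is $\pi_0(G)$, because idempotents in a ring $R((t))$ are constant. So $\LocSys_{G^\circ}\to\LocSys_G$ is also finite \'etale and surjective, up to sheafification.

Conditions (1c) and (2d) are unchanged by these operations. The implications (1a)$\Rightarrow$(1b) and (2b)$\Rightarrow$(2c) are immediate, and (2a)$\Rightarrow$(2c) is Lemma \ref{l:ffdual}. By Lemma \ref{l:cover}, it suffices to prove the remaining implications when $G=L\ltimes U$, with $L$ split connected reductive and $U$ unipotent.

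\subsection{Necessity}

If $G$ is not nilpotent, its maximal torus is not central, so some cocharacter acts nontrivially on $\fg$. Theorem \ref{t:tensor} then gives (1b)$\Rightarrow$(1c). Theorem \ref{t:dual} gives (2c)$\Rightarrow$(2d).

\subsection{Results of Raskin}

For sufficiency we use three statements from \cite{R1}. None depends on the arguments in \S\S5--8 of that paper.

\begin{itemize}
\item[(R1)] For $U$ unipotent, $\LocSys_U\simeq\fu/U$ \cite[\S1]{R1}.
\item[(R2)] $\LocSys_{\bG_m}$ is 1-affine. Up to sheafification, it is $\bA^1/\mathbb Z\times\bA^\infty_{dR}\times B\bG_m$ \cite[\S1]{R1}.
\item[(R3)] For $L$ reductive and $r\geq0$, the quotient $t^{-r}\fl[[t]]dt/L(O)$ is 1-affine, and its category of quasi-coherent sheaves is compactly generated \cite[\S\S3--4]{R1}.
\end{itemize}

If $G$ is nilpotent, then $G=\bG_m^s\times U$. By (R1) and (R2), $\cX$ is a product of 1-affine prestacks. This proves (1c)$\Rightarrow$(1a).

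\subsection{Products of reductive and unipotent groups}

Finally, suppose that $G=L\times U$. We prove (2a) and (2b). For $U=1$ these statements, and the method, are Raskin's.

By (R1), $\cX=\LocSys_L\times\fu/U$. Put:
\[
\cY_r=t^{-r}\fl[[t]]dt/L(O)\times\fu/U,\qquad\cY=\colim_r\cY_r.
\]
By (R3), each $\cY_r$ is 1-affine and $\QCoh(\cY_r)$ is compactly generated. The maps $\cY_r\to\cY_{r+1}$ are ind-perfect. So is $\pi:\cY\to\cX$, whose fibers are $\Gr_L$. Every map from an affine scheme to $\cX$ lifts to $\cY$, so $\pi^*$ is conservative on sections of any sheaf of categories.

By Lemma \ref{l:adj}, $\QCoh(\cY)$ is the colimit of the $\QCoh(\cY_r)$ along $?$-pushforwards. These functors preserve compact objects, so $\QCoh(\cY)$ is compactly generated. Applying $\pi_?$ to compact generators gives compact generators of $\cA$. This proves (2b).

Now let $\cM$ be an $\cA$-module category and put $\sfC=\Loc(\cM)$. Consider the square:
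\[
\begin{array}{ccc}
\cM&\longrightarrow&\Gamma(\cX,\sfC)\\
\downarrow&&\downarrow\\
\cM\otimes_\cA\QCoh(\cY)&\longrightarrow&\Gamma(\cY,\sfC).
\end{array}
\]
By 1-affineness, $\cM\otimes_\cA\QCoh(\cY_r)\simeq\Gamma(\cY_r,\sfC)$. Taking the colimit along the $?$-pushforwards, which are $\cA$-linear, shows that the bottom arrow is an equivalence.

The vertical arrows have left adjoints $\on{id}\otimes\pi_?$ and $\pi_?$. By Lemma \ref{l:adj}, the square commutes with these adjoints. The right arrow is conservative. So is the left arrow: the image of $\pi_?$ generates $\cA$, so the image of $\on{id}\otimes\pi_?$ generates $\cM$.

Both vertical arrows preserve colimits, so both are monadic, and their monads agree. The top arrow is therefore an equivalence. This proves (2a), and with it the Main Theorem. \qed

\begin{thebibliography}{GR}

\bibitem[B]{B} E.~Bogdanova, \emph{Local systems with restricted variation on the formal punctured disc via factorization}, arXiv:2411.05297.

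\bibitem[D]{D} G.~Dhillon, \emph{An informal introduction to categorical representation theory and the local geometric Langlands program}, arXiv:2205.14578.

\bibitem[E]{E} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[FG]{FG} E.~Frenkel and D.~Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac--Moody algebras}, Progr. Math. \textbf{253} (2006).

\bibitem[G]{G} D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. \textbf{643} (2015); arXiv:1306.4304.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{DG indschemes}, Contemp. Math. \textbf{610} (2014).

\bibitem[L]{L} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[R1]{R1} S.~Raskin, \emph{On the notion of spectral decomposition in local geometric Langlands}, arXiv:1511.01378, version of November 2015.

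\bibitem[R2]{R2} S.~Raskin, revised version of \cite{R1}, \url{https://gauss.math.yale.edu/~sr2532/locsys.pdf}.

\bibitem[Z]{Z} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. \textbf{24} (2017).

\end{thebibliography}

\end{document}
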